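\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LB}{\mathscr{L}_B}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Bound states in uniform magnetic fields]{Curved waveguides have bound states in every uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet Laplacian with a uniform magnetic field on a curved, asymptotically straight planar strip always has discrete spectrum. The width, the shape of the bend and the intensity of the field are arbitrary. In strong fields, the number of bound states grows at least linearly with the intensity.
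\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This article shows that no uniform magnetic field can remove the bound state created by bending a two-dimensional Dirichlet waveguide.

\subsection{The waveguides}
Let $\gamma\in W^{2,\infty}_{\mathrm{loc}}(\R;\R^2)$ be a curve parametrized by arc length. With the notation $(x_1,x_2)^\perp=(-x_2,x_1)$, its normal is $\mathbf N=(\gamma')^\perp$, and its curvature $\kappa$ is given by $\gamma''=\kappa\mathbf N$. For $\delta>0$, put
\[
\Omega_0=\R\times(-\delta,\delta),\qquad \Theta(s,t)=\gamma(s)+t\mathbf N(s),\qquad \Omega=\Theta(\Omega_0).
\]
Our standing assumption is the usual one, which makes $\Omega$ a strip:
\begin{equation}\label{eq.H}
\delta\|\kappa\|_\infty<1\quad\text{and}\quad\Theta\text{ is injective on }\Omega_0.
\end{equation}
Then $\Theta:\Omega_0\to\Omega$ is a locally bi-Lipschitz homeomorphism, and the Euclidean metric reads $a^2\mathrm ds^2+\mathrm dt^2$, with $a(s,t)=1-t\kappa(s)$. We identify functions on $\Omega$ with functions of $(s,t)$.

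\subsection{The operator and its threshold}
Let $\mathbf A$ be a smooth vector potential with $\operatorname{curl}\mathbf A=1$. For $B\in\R$, let $\LB$ be the operator on $L^2(\Omega)$ associated with the closure of the form
\[
Q_B(\psi)=\int_\Omega|(-i\nabla-B\mathbf A)\psi|^2\dd x,
\]
initially defined on Lipschitz functions with compact support in $\Omega$. Since $\Omega$ is simply connected, any $\mathbf A\in\mathscr C^\infty(\Omega;\R^2)$ with $\operatorname{curl}\mathbf A=1$ gives the same spectrum. We denote by $\lambda_1(B)\leq\lambda_2(B)\leq\dots$ the min-max values of $\LB$, and by $\Lambda(B,\delta)$ the lowest Dirichlet eigenvalue of
\[
-\partial_t^2+B^2t^2\quad\text{on }(-\delta,\delta).
\]
This number is the bottom of the spectrum of the straight strip, see Section~\ref{sec.ess}.

\subsection{The question of Duclos and Exner}
When $B=0$, a curved and asymptotically straight strip has an eigenvalue below $\Lambda(0,\delta)$, see \cite{ES89,GJ92,DE95,KK05}. A compactly supported magnetic field can destroy this eigenvalue \cite{EK05,KR14}. Duclos and Exner conjectured that a strong uniform field does the same, and the question is listed as a long-standing open problem in \cite{KK05}.

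Bon-Lavigne, Le Treust, Raymond and Royer \cite{BLRR} disproved the conjecture. They showed that the discrete spectrum of $h^2(\LB-B)$, $h=B^{-1}$, is non-empty under four conditions: $\kappa$ is smooth with compact support, $\kappa^2$ has a unique and non-degenerate maximum, $\delta$ is small, and $B$ is large. The same class of examples underlies the later study of the Dirac operator in \cite{LRR}. To our knowledge, nothing more was known for general bends and widths, or for fields of intermediate intensity.

\subsection{Main results}
We show that none of these four conditions is needed.

\begin{theorem}\label{thm.main}
Assume \eqref{eq.H} and that $\gamma$ is not a straight line. Then, for every $B\in\R$,
\begin{equation}\label{eq.main}
\inf\mathrm{sp}(\LB)<\Lambda(B,\delta).
\end{equation}
If moreover $\kappa(s)\to0$ as $|s|\to\infty$, then $\LB$ has a discrete eigenvalue below its essential spectrum, for every $B\in\R$.
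\end{theorem}

The second assertion follows from \eqref{eq.main} and the next proposition, which is a variant of the description of the essential spectrum in \cite{BLRR}.

\begin{proposition}\label{prop.ess}
If $\kappa(s)\to0$ as $|s|\to\infty$, then $\inf\mathrm{sp}_{\mathrm{ess}}(\LB)=\Lambda(B,\delta)$.
\end{proposition}

More can be said in strong fields. Let $u$ be the torsion function of $\Omega$, the bounded solution of $-\Delta u=1$ with Dirichlet conditions constructed in Section~\ref{sec.trunc}. In the setting of \cite{BLRR}, it is the function denoted there by $-\phi$. For the straight strip, $\sup u=\delta^2/2$.

\begin{theorem}\label{thm.strong}
Assume \eqref{eq.H} and that $\gamma$ is not a straight line. Then
\begin{equation}\label{eq.supu}
\sup_\Omega u>\frac{\delta^2}{2}.
\end{equation}
For every $n\geq1$, we have $B^{-1}\ln(\lambda_n(B)-B)\to-2\sup u$ as $B\to+\infty$. Moreover, there exist $c,B_0>0$ such that $\lambda_n(B)<\Lambda(B,\delta)$ whenever $B\geq B_0$ and $n\leq cB$.
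\end{theorem}

The method also gives a sharp bound on bounded domains. Recall that the torsional rigidity of $D$ is
\[
T(D)=\sup_{f\in H^1_0(D;\R)}\int_D(2f-|\nabla f|^2),
\]
and that it equals the integral of the torsion function of $D$.

\begin{theorem}\label{thm.bounded}
Let $D\subset\R^2$ be a bounded simply connected domain. For every $B\in\R$, the lowest Dirichlet eigenvalue $\lambda_1(D,B)$ of $(-i\nabla-B\mathbf A)^2$ on $D$ satisfies
\[
\lambda_1(D,B)\leq\Lambda\Big(B,\sqrt{3T(D)/|D|}\Big).
\]
\end{theorem}

\begin{remark}
~
\begin{enumerate}[\rm i)]
\item For the straight strip, \eqref{eq.main} becomes an equality. Thus, among asymptotically straight strips satisfying \eqref{eq.H}, a bound state below the threshold exists if and only if the strip is curved.
\item Inequality \eqref{eq.supu} is a hypothesis of the semiclassical results of \cite{BLRR,LRR}, where it is checked for thin strips. It turns out to be automatic. We do not claim that the maximum of $u$ is unique or non-degenerate, which these works also require.
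\item Theorem~\ref{thm.bounded} is asymptotically an equality for long rectangles. For $B=0$ it reads $\lambda_1(D,0)T(D)\leq\frac{\pi^2}{12}|D|$. This was proved for convex domains, with strict inequality, by Deng \cite{Deng}. For simply connected domains, van den Berg and Bucur \cite{BB} obtained a constant slightly smaller than $1$. A magnetic bound of another form, involving the minimal width, is given in \cite{KS}.
\end{enumerate}
\end{remark}

We use the gauge $\mathbf A=-\nabla u^\perp$, as in \cite{EKP16,HP17,BLRR}, and a test function $F(u)$, where $F$ is the profile which is exact for the straight strip. Functions of the torsion function were used as magnetic test functions, for the Neumann problem, in \cite{KL}. The energy of $F(u)$ above the threshold takes the form $\int G(u)$, and the decisive fact is that $G$ is \emph{concave for every $B$}. This allows us to exploit the convexity of $m\mapsto(\int(u-m)_+)^{2/3}$. That convexity property and its proof are due to Deng \cite[Section 5]{Deng} for convex plane domains. We extend it to flat discs and annuli, and apply it to doubled pieces of the waveguide. The proof ends with a slowly varying cutoff, in the manner of \cite{GJ92}.

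Proposition~\ref{prop.ess} is proved in Section~\ref{sec.ess}. Section~\ref{sec.level} deals with the level sets of torsion functions. In Section~\ref{sec.profile}, we study $F$ and $G$ and prove Theorem~\ref{thm.bounded}. Theorems~\ref{thm.main} and~\ref{thm.strong} are proved in Sections~\ref{sec.upper} and~\ref{sec.strong}.

By scaling and complex conjugation, \emph{we assume from now on that $\delta=1$ and $B\geq0$}. We write $\lambda=\Lambda(B,1)$ and denote by $\varphi$ a corresponding positive eigenfunction. Note that $\lambda>B$, by comparison with the harmonic oscillator on $\R$.

\section{The essential spectrum}\label{sec.ess}

In this section, we prove Proposition~\ref{prop.ess}. For $\mathbf A=\frac12x^\perp$, a direct computation gives
\[
\Theta^*(\mathbf A\cdot\mathrm dx)=-\Big(t-\frac{\kappa t^2}{2}\Big)\mathrm ds+\mathrm d\theta,\qquad
2\theta=t\det(\gamma,\mathbf N)+\int_0^s\det(\gamma,\gamma').
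\]
Hence $\LB$ is unitarily equivalent to the operator on $L^2(\Omega_0,a\dd s\dd t)$ with form
\[
q(\psi)=\int_{\Omega_0}\Big(a^{-1}\big|\big(-i\partial_s+B(t-\tfrac12\kappa t^2)\big)\psi\big|^2+a|\partial_t\psi|^2\Big)\dd s\dd t,\qquad\psi\in H^1_0(\Omega_0).
\]
Let $q_0$ be this form when $\kappa=0$. If $f\in H^1_0(-1,1)$ and $f^*$ is the symmetric decreasing rearrangement of $|f|$, then, for all $\xi\in\R$,
\[
\int\big(|f'|^2+(\xi+Bt)^2|f|^2\big)\dd t\geq\int\big(|(f^*)'|^2+B^2t^2|f^*|^2\big)\dd t\geq\lambda\int|f|^2\dd t .
\]
A Fourier transform in $s$ then gives $q_0(\psi)\geq\lambda\|\psi\|^2$.

If $|\kappa|\leq\varepsilon\leq\frac12$ on the support of $\psi$, we have
\begin{equation}\label{eq.qq0}
|q(\psi)-q_0(\psi)|\leq C\varepsilon\big(q_0(\psi)+\|\psi\|^2\big).
\end{equation}
Take a smooth partition $\zeta_1(s)^2+\zeta_2(s)^2=1$ such that $\zeta_1$ is supported in some interval $(-R,R)$ and $|\kappa|\leq\varepsilon$ on the support of $\zeta_2$. For small $\varepsilon$, the IMS localization formula yields
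\[
q(\psi)\geq(\lambda-C\varepsilon)\|\psi\|^2-C_\varepsilon\|\psi\|^2_{L^2(\{|s|<R\})}.
\]
The last term is compact relative to $q$, so $\inf\mathrm{sp}_{\mathrm{ess}}(\LB)\geq\lambda-C\varepsilon$. Conversely, let $\zeta\in\mathscr C_0^\infty(\R)$ be non-zero. The functions $n^{-1/2}\zeta((s-n^2)/n)\varphi(t)$ tend weakly to $0$, their norms have a positive limit, and by \eqref{eq.qq0} their Rayleigh quotients tend to $\lambda$. This proves the proposition.

\section{On the level sets of torsion functions}\label{sec.level}

\subsection{P\'olya's inequality on flat surfaces}
The two lemmas below are classical. The first belongs to the theory of interior parallels of Fiala and Hartman \cite{Fiala,Hartman}, and the second is an inequality of P\'olya \cite{Polya}. We need them on flat surfaces which may not embed in the plane, so we give proofs. The first proof follows the pattern of the kinematic formula of integral geometry.

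\begin{lemma}\label{lem.collar}
Let $D$ be a compact flat surface with smooth boundary, diffeomorphic to a disc, and let $d$ be the distance to $\partial D$. Then $|\{d<r\}|\leq r|\partial D|$ for all $r>0$.
\end{lemma}

\begin{proof}
Since $D$ is flat and simply connected, there is an isometric immersion $\Phi:D\to\R^2$. Let $\sigma$ be the arc length on $\partial D$, let $\mathbf n(\sigma)$ be the image of the inward normal, and let $k$ be the curvature, so that $\int k\dd\sigma=2\pi$. The map $X(\sigma,\tau)=\Phi(\sigma)+\tau\mathbf n(\sigma)$ has Jacobian $1-\tau k(\sigma)$. Let $O(x)$ be the number of preimages of $x$ under $X$ with $0<\tau<r$, counted with the sign of the Jacobian. By the area formula,
\begin{equation}\label{eq.O}
\int_{\R^2}O(x)\dd x=r|\partial D|-\pi r^2.
\end{equation}

Let $x$ be a regular value of $X$ which is not on the curves $\tau=0,\pm r$. Almost every $x$ is of this kind. Set $f=|\Phi-x|^2$. The critical points of $f$ are the points of $\Phi^{-1}(x)$, and they are non-degenerate interior minima. The critical points of $f|_{\partial D}$ are the $\sigma$ such that $x=X(\sigma,\tau)$ for some $\tau$. At such a point, $f=\tau^2$, $\partial_\sigma^2f=2(1-\tau k)\neq0$, and $\nabla f$ points outward exactly when $\tau>0$.

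Let $U$ be a component of $\{f\leq r^2\}$, and let $n_U$ be the number of points of $\Phi^{-1}(x)$ in $U$. Count the critical points of $f|_{\partial D}$ in $U$ with the sign $+$ for minima and $-$ for maxima. Call $I_U$ the total over those where $\nabla f$ points inward, and $O_U$ the total over the others, so that $O(x)=\sum_UO_U$. Morse theory on $D$ and on $\partial D$ gives the Euler characteristics
\[
\chi(U)=n_U+I_U,\qquad\chi(U\cap\partial D)=I_U+O_U.
\]
Since $\chi(U)\leq1$, we get $O_U\geq n_U+\chi(U\cap\partial D)-1$. There are three cases.
\begin{itemize}
\item If $U$ does not meet $\partial D$, then $O_U=0$.
\item If $U\cap\partial D$ is a non-empty union of arcs, then $O_U\geq n_U$.
\item If $U\supset\partial D$, then $O_U\geq n_U-1$. This occurs for at most one $U$, and only if $|x-\Phi(y_0)|\leq r$, where $y_0$ is a fixed point of $\partial D$.
\end{itemize}
A point $y\in\Phi^{-1}(x)$ with $d(y)<r$ lies in a component which meets $\partial D$. Therefore
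\[
\#\{y\in\Phi^{-1}(x):d(y)<r\}\leq O(x)+\mathbf 1_{\{|x-\Phi(y_0)|\leq r\}}.
\]
It remains to integrate in $x$ and to use \eqref{eq.O}.
\end{proof}

\begin{lemma}\label{lem.polya}
Let $D$ be a compact flat surface with smooth boundary, diffeomorphic to a disc or to an annulus. Then $|D|^3\leq3T(D)|\partial D|^2$.
\end{lemma}

\begin{proof}
Assume first that $D$ is a disc. Let $\ell=|D|/|\partial D|$ and $g(r)=\int_0^r(\ell-\tau)_+\dd\tau$. We have $(2g-g'^2)'=4(\ell-r)_+$, and $|\{d\geq r\}|\geq|\partial D|(\ell-r)$ by Lemma~\ref{lem.collar}. Testing with $g(d)$, we obtain
\[
T(D)\geq-\ell^2|D|+4\int_0^\ell(\ell-r)\,|\{d\geq r\}|\dd r\geq\frac{\ell^3}{3}|\partial D|,
\]
which is the claim.

If $D$ is an annulus, its $n$-fold cyclic cover has torsional rigidity $nT(D)$. Cut this cover along one lift of a fixed arc joining the two boundary circles, remove a thin neighborhood of the cut, and round the corners. We obtain a disc with area at least $n|D|-C$ and perimeter at most $n|\partial D|+C$, where $C$ does not depend on $n$. By domain monotonicity, $(n|D|-C)^3\leq3nT(D)(n|\partial D|+C)^2$. We let $n\to\infty$.
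\end{proof}

\subsection{A convexity property}
We say that $(\Sigma,v)$ is a \emph{torsion pair} if:
\begin{itemize}
\item $\Sigma$ is a flat surface without boundary, of finite area, diffeomorphic to an open disc or to an open annulus;
\item $v\in\mathscr C^\infty(\Sigma)$ is positive, $-\Delta v=1$, and $\{v\geq m\}$ is compact for all $m>0$.
\end{itemize}
For such a pair, we set
\[
\cT(m)=\int_\Sigma(v-m)_+,\qquad\rho^2=\frac{3\cT(0)}{|\Sigma|}.
\]
The following is the extension of Deng's argument \cite{Deng} announced above.

\begin{proposition}\label{prop.convex}
For every torsion pair and all $m\geq0$,
\begin{equation}\label{eq.tangent}
\cT(m)\geq\cT(0)\Big(1-\frac{2m}{\rho^2}\Big)_+^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu(m)=|\{v>m\}|$, so that $\cT'=-\mu$. Let $m\in(0,\max v)$ be a regular value of $v$, and let $D_j$ be the finitely many components of $\{v\geq m\}$.

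Each $D_j$ is a disc or an annulus. Indeed, if a boundary circle of $D_j$ bounds a disc in $\Sigma$, then $v>m$ inside this disc by the minimum principle, and $D_j$ is that disc. Otherwise, $\Sigma$ is an annulus and all the boundary circles of $D_j$ are homotopically non-trivial, so that $D_j$ is an annulus.

The torsion function of $D_j$ is $v-m$, hence $\sum_jT(D_j)=\cT(m)$. Let $L$ be the length of $\{v=m\}$. Lemma~\ref{lem.polya} and H\"older's inequality give
\[
\mu(m)\leq\sum_j(3T(D_j))^{1/3}|\partial D_j|^{2/3}\leq(3\cT(m))^{1/3}L^{2/3}.
\]
By the Cauchy--Schwarz inequality, Green's formula and the coarea formula,
\[
L^2\leq\int_{\{v=m\}}|\nabla v|\int_{\{v=m\}}|\nabla v|^{-1}=-\mu(m)\mu'(m).
\]
With Sard's theorem, we deduce that $\mu^2\leq-3\cT\mu'$ almost everywhere on $(0,\max v)$. As $\mu$ is non-increasing, the measure $\cT''$ dominates $-\mu'\dd m$. Thus, in the sense of distributions on $(0,\max v)$,
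\[
(\cT^{2/3})''=\frac23\cT^{-4/3}\Big(\cT\cT''-\frac{\mu^2}{3}\Big)\geq0.
\]
The convex function $\cT^{2/3}$ lies above its tangent at $0$, whose slope is $-\frac23\cT(0)^{-1/3}|\Sigma|$. This is \eqref{eq.tangent} on $[0,\max v]$. Taking $m=\max v$ shows that $\max v\geq\rho^2/2$, so both sides of \eqref{eq.tangent} vanish for larger $m$.
\end{proof}

\section{On the transverse profile}\label{sec.profile}

\subsection{The functions \texorpdfstring{$F$ and $G$}{F and G}}
Let $u_0(t)=(1-t^2)/2$. The eigenfunction $\varphi$ extends to an even entire function. Hence there is an analytic function $F$ on $[0,\frac12]$ such that
\[
F(u_0(t))=\varphi(t),\qquad t\in[-1,1].
\]
We have $F(0)=0$ and $F>0$ on $(0,\frac12]$. The equation for $\varphi$ becomes
\begin{equation}\label{eq.F}
(1-2m)(F''-B^2F)=F'-\lambda F.
\end{equation}
In particular, $F'(\frac12)=\lambda F(\frac12)$. We extend $F$ to a $\mathscr C^1$ function on $[0,+\infty)$ by setting $F(m)=F(\frac12)e^{\lambda(m-1/2)}$ for $m\geq\frac12$, and we define
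\[
H(m)=\int_0^m(F'^2+B^2F^2),\qquad G=H-\lambda F^2.
\]
The function $G'$ is locally Lipschitz, and $G(0)=0$. Since $-u_0''=1$, an integration by parts gives
\[
\int_{-1}^1H(u_0)\dd t=\int_{-1}^1H'(u_0)t^2\dd t=\int_{-1}^1(\varphi'^2+B^2t^2\varphi^2)\dd t=\lambda\int_{-1}^1\varphi^2\dd t,
\]
that is,
\begin{equation}\label{eq.G0}
\int_{-1}^1G(u_0)\dd t=0.
\end{equation}

\begin{lemma}\label{lem.concave}
For every $B\geq0$, we have $G''<0$ on $(0,\frac12)\cup(\frac12,+\infty)$.
\end{lemma}

\begin{proof}
Put $N=F'-\lambda F$ and $\nu=\lambda^2-B^2>0$. Then
\[
G'=N^2-\nu F^2.
\]
On $(\frac12,+\infty)$, we have $N=0$ and the claim is clear. On $(0,\frac12)$, it is enough to show that $N>0$ and $N'<0$: then $F'=N+\lambda F>0$ and $G''=2NN'-2\nu FF'<0$.

Consider the even analytic functions $p(t)=N(u_0(t))$ and $S(t)=p'(t)/t=-N'(u_0(t))$. We have $p(0)=0$, and \eqref{eq.F} gives
\begin{equation}\label{eq.S}
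S=\lambda p+\nu\varphi-\frac{p}{t^2},\qquad\varphi'=-t(p+\lambda\varphi).
\end{equation}
We must show that $S>0$ on $(0,1)$, which also implies $p>0$ there. Since $p(t)/t^2\to S(0)/2$ as $t\to0$, we have $S(0)=\frac23\nu\varphi(0)>0$.

Suppose that $S$ has a first zero $t\in(0,1)$. At this point, $p>0$, $p'=0$ and $S'\leq0$. By \eqref{eq.S}, we also have $\nu t^2\varphi=(1-\lambda t^2)p$, which forces $\lambda t^2<1$. Differentiating \eqref{eq.S}, we find at this point
\[
S'=\nu\varphi'+\frac{2p}{t^3}=\frac{p}{t^3}\big(2-\nu t^4-\lambda t^2(1-\lambda t^2)\big)=\frac{p}{t^3}\big(2-\lambda t^2+B^2t^4\big)>0.
\]
This is a contradiction.
\end{proof}

\subsection{The key inequality}

\begin{proposition}\label{prop.key}
There exists $c_B>0$ such that, for every torsion pair $(\Sigma,v)$ with $\int_\Sigma v\geq|\Sigma|/3$,
\[
\int_\Sigma G(v)\leq-c_B\Big(\int_\Sigma v-\frac{|\Sigma|}{3}\Big).
\]
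\end{proposition}

\begin{proof}
By Taylor's formula,
\[
G(y)=G'(0)y+\int_0^\infty G''(m)(y-m)_+\dd m,\qquad y\geq0.
\]
Take $y=u_0(t)$ and integrate in $t$. Since $\int_{-1}^1(u_0-m)_+\dd t=\frac23(1-2m)_+^{3/2}$, the identity \eqref{eq.G0} gives $G'(0)=-\int_0^\infty G''(m)(1-2m)_+^{3/2}\dd m$. Taking now $y=v$, we get
\[
\int_\Sigma G(v)=\int_0^\infty G''(m)\Big[\cT(m)-\cT(0)(1-2m)_+^{3/2}\Big]\dd m.
\]
The bracket is non-negative for $m\geq\frac12$. For $m<\frac12$, we use \eqref{eq.tangent}, the assumption $\rho\geq1$ and the convexity of $y\mapsto y^{3/2}$. They show that the bracket is at least
\[
3m\sqrt{1-2m}\;\cT(0)(1-\rho^{-2})=3m\sqrt{1-2m}\,\Big(\cT(0)-\frac{|\Sigma|}3\Big).
\]
By Lemma~\ref{lem.concave}, the conclusion holds with $c_B=-3\int_0^{1/2}G''(m)\,m\sqrt{1-2m}\dd m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.bounded}}
After a dilation, which changes $B$, we may assume that $T(D)=|D|/3$. Let $v$ be the torsion function of $D$. All boundary points of a bounded simply connected plane domain are regular for the Dirichlet problem, so $(D,v)$ is a torsion pair. We use the gauge $\mathbf A=-\nabla v^\perp$. The functions $F((v-\varepsilon)_+)$ are Lipschitz with compact support, and as $\varepsilon\to0$ they converge in the form norm to $\psi=F(v)$. Since $\psi$ is real and $-\Delta v=1$,
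\[
\int_D\big(|(-i\nabla-B\mathbf A)\psi|^2-\lambda\psi^2\big)=\int_D\big(H'(v)|\nabla v|^2-\lambda F(v)^2\big)=\int_DG(v).
\]
This is non-positive by Proposition~\ref{prop.key}, so $\lambda_1(D,B)\leq\lambda$. \qed

\section{Upper bound for the bottom of the spectrum}\label{sec.upper}

This section is devoted to the proof of \eqref{eq.main}. A Dirichlet truncation of the waveguide has a fixed cost in energy, which may exceed the gain due to the curvature. We therefore apply Proposition~\ref{prop.key} to truncations with Neumann ends. Below, $C$ denotes constants depending only on $B$ and $\|\kappa\|_\infty$.

\subsection{The torsion function and its truncations}\label{sec.trunc}
For $R>0$, let $\Omega_R=\Theta((-R,R)\times(-1,1))$, whose area is $4R$. Let $V_R$ be the space of real $H^1$ functions of $(s,t)\in(-R,R)\times(-1,1)$ which vanish at $t=\pm1$. Set
\[
K=(1-\|\kappa\|_\infty)^{-1},\qquad M=e^K,\qquad W(t)=e^K-e^{K|t|}.
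\]
Since $|\kappa/a|\leq K-1$, we have $-a^{-1}\partial_t(a\partial_tW)\geq Ke^{K|t|}\geq1$ in the sense of distributions in $t$; the corner of $W$ at $t=0$ contributes a positive measure. Hence $\int\nabla W\cdot\nabla f\geq\int f$ for all non-negative $f\in V_R$. The weak maximum principle then gives, for $g\in V_R$ and $|\omega|\leq1$,
\begin{equation}\label{eq.barrier}
\int_{\Omega_R}\nabla g\cdot\nabla f=\int_{\Omega_R}\omega f\quad\text{for all }f\in V_R\qquad\Longrightarrow\qquad|g|\leq W\leq M.
\end{equation}
We denote by $u_R\in V_R$ the solution for $\omega=1$. It is positive in $\Omega_R$.

Let $v_R\in H^1_0(\Omega_R)$ be the Dirichlet torsion function of $\Omega_R$. In the same way, $0\leq v_R\leq W$, and $v_R$ increases with $R$. By Caccioppoli's inequality, $(v_R)_{R\geq r+1}$ is bounded in $V_r$ for each $r$. The torsion function of $\Omega$ is the limit
\[
u=\lim_{R\to\infty}v_R.
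\]
It belongs to every $V_R$, it is smooth in $\Omega$, and it satisfies $-\Delta u=1$ and $0<u\leq W$.

We measure the effect of the curvature by
\[
E(R)=\int_{\Omega_R}|\nabla(u-u_0)|^2,\qquad b(R)=\sum_\pm\int_{-1}^1\big(a^{-1}|\partial_su|\big)(\pm R,t)\dd t.
\]
The function $E$ is non-decreasing and locally absolutely continuous. Since $\partial_su_0=0$,
\begin{equation}\label{eq.bE}
b^2\leq CE'\quad\text{almost everywhere}.
\end{equation}
If $E\equiv0$, then $u=u_0$. As $\Delta u_0=-1+\kappa t/a$, this implies $\kappa=0$. Thus, for a curved strip,
\begin{equation}\label{eq.Epos}
E(\infty):=\lim_{R\to\infty}E(R)\in(0,+\infty].
\end{equation}

\begin{lemma}\label{lem.compare}
Let $\tau(R)=\int_{\Omega_R}u_R-|\Omega_R|/3$. Then $\tau(R)\geq0$ and, for almost every $R$,
\[
\|u-u_R\|_{L^1(\Omega_R)}\leq Mb(R),\qquad\tau(R)\geq E(R)-2Mb(R).
\]
\end{lemma}

\begin{proof}
Let $R$ be a Lebesgue point of $b$, and let $f\in V_R$ be bounded. We test the equation for $u$ with $f\min(1,(R-|s|)/\varepsilon)$ and let $\varepsilon\to0$. This gives
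\begin{equation}\label{eq.green}
\Big|\int_{\Omega_R}\nabla u\cdot\nabla f-\int_{\Omega_R}f\Big|\leq\|f\|_\infty b(R).
\end{equation}
Let $g$ be the solution in \eqref{eq.barrier} for $\omega=\operatorname{sgn}(u-u_R)$. Then
\[
\int_{\Omega_R}|u-u_R|=\int_{\Omega_R}\nabla g\cdot\nabla(u-u_R)=\int_{\Omega_R}\nabla u\cdot\nabla g-\int_{\Omega_R}g\leq Mb(R).
\]

Next, $u_R$ maximizes $J(f)=\int_{\Omega_R}(2f-|\nabla f|^2)$ on $V_R$, and $J(u_R)=\int_{\Omega_R}u_R$. The term $-t\kappa$ in $a$ is odd in $t$, so
\[
J(u_0)=\int_{-R}^R\int_{-1}^1(1-2t^2)(1-t\kappa)\dd t\dd s=\frac{|\Omega_R|}{3}.
\]
Hence $\tau(R)=J(u_R)-J(u_0)\geq0$. Finally, with $w=u-u_0$, which satisfies $|w|\leq M$,
\[
\tau(R)\geq J(u)-J(u_0)=E(R)+2\int_{\Omega_R}(w-\nabla u\cdot\nabla w).
\]
We conclude with \eqref{eq.green}.
\end{proof}

\begin{lemma}\label{lem.local}
For almost every $R>0$,
\begin{align}
\int_{\Omega_R}G(u)&\leq-c_BE(R)+Cb(R),\label{eq.local}\\
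\tau(R)^3&\leq4MR\Big(\int_{\Omega_R}(u-\tfrac12)_++Mb(R)\Big)^2.\label{eq.height}
\end{align}
\end{lemma}

\begin{proof}
The two ends $\{s=\pm R\}$ of $\Omega_R$ are open straight segments. Gluing $\Omega_R$ to its mirror image along both of them therefore produces a smooth flat surface $\Sigma_R$, diffeomorphic to an open annulus. The even extension of $u_R$ solves $-\Delta u_R=1$ weakly on $\Sigma_R$, so it is smooth. It is positive, and the sets $\{u_R\geq m\}$, $m>0$, are compact because $u_R\leq W$ and $W(\pm1)=0$. Thus $(\Sigma_R,u_R)$ is a torsion pair. All integrals over $\Sigma_R$ are twice those over $\Omega_R$.

Since $\tau(R)\geq0$, Proposition~\ref{prop.key} gives $\int_{\Omega_R}G(u_R)\leq-c_B\tau(R)$. As $G$ is Lipschitz on $[0,M]$, \eqref{eq.local} follows from Lemma~\ref{lem.compare}.

Put $T_R=\int_{\Omega_R}u_R\leq4MR$. For the pair $(\Sigma_R,u_R)$, we have $1-\rho^{-2}=\tau(R)/T_R$. Hence \eqref{eq.tangent} with $m=\frac12$ reads
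\[
\int_{\Omega_R}(u_R-\tfrac12)_+\geq\tau(R)^{3/2}\,T_R^{-1/2}.
\]
Together with Lemma~\ref{lem.compare}, this gives \eqref{eq.height}.
\end{proof}

\subsection{The test function and conclusion}
We choose the gauge $\mathbf A=-\nabla u^\perp$. For $n\geq1$, let $\zeta_n(R)=(1-R/n)_+$ and
\[
\psi_n=\zeta F(u),\qquad\zeta=\zeta_n(|s|).
\]
This function is in the form domain: it is the limit in the form norm of the functions $\zeta F((u-\varepsilon)_+)$, which are Lipschitz with compact support in $\Omega$. Since $\psi_n$ is real,
\[
Q_B(\psi_n)=\int_\Omega\Big(\zeta^2H'(u)|\nabla u|^2+2\zeta(FF')(u)\nabla\zeta\cdot\nabla u+F(u)^2|\nabla\zeta|^2\Big).
\]
Testing $-\Delta u=1$ with $\zeta^2H(u)$ transforms the first term, and we get
\begin{equation}\label{eq.energy}
Q_B(\psi_n)-\lambda\|\psi_n\|^2=\int_\Omega\zeta^2G(u)+2\int_\Omega\zeta\,(FF'-H)(u)\,\nabla\zeta\cdot\nabla u+\int_\Omega F(u)^2|\nabla\zeta|^2.
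\end{equation}
As $\zeta$ depends only on $s$ and $0\leq u\leq M$, the last two terms are bounded by
\[
\frac Cn\int_0^n\zeta_nb\dd R+\frac Cn.
\]
For the first term, we write $\zeta^2=\frac2n\int_0^n\zeta_n(R)\mathbf 1_{\{|s|<R\}}\dd R$. Then \eqref{eq.local} and an integration by parts give
\[
\int_\Omega\zeta^2G(u)=\frac2n\int_0^n\zeta_n(R)\Big(\int_{\Omega_R}G(u)\Big)\dd R\leq-c_B\int_0^n\zeta_n^2E'\dd R+\frac Cn\int_0^n\zeta_nb\dd R.
\]
By \eqref{eq.bE} and Young's inequality,
\[
\frac Cn\int_0^n\zeta_nb\dd R\leq\frac{c_B}{4}\int_0^n\zeta_n^2E'\dd R+\frac{C'}n.
\]
Inserting these estimates in \eqref{eq.energy}, we arrive at
\[
Q_B(\psi_n)-\lambda\|\psi_n\|^2\leq-\frac{c_B}{2}\int_0^n\zeta_n^2E'\dd R+\frac{C}{n}.
\]
As $n\to\infty$, the integral increases to $E(\infty)$, which is positive by \eqref{eq.Epos}. So the left-hand side is negative for large $n$. This proves \eqref{eq.main} and, with Proposition~\ref{prop.ess}, Theorem~\ref{thm.main}. \qed

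\section{Strong magnetic fields}\label{sec.strong}

In this last section, we prove Theorem~\ref{thm.strong}.

\subsection{The maximum of the torsion function}
Fix $R_0$ such that $E(R_0)>0$. By \eqref{eq.bE},
\[
\int_{R_0}^\infty\frac{b^2}{E^2}\dd R\leq\frac{C}{E(R_0)}<+\infty.
\]
Hence there is a sequence $R_j\to\infty$, along which Lemmas~\ref{lem.compare} and~\ref{lem.local} apply, such that $R_jb(R_j)^2=o(E(R_j)^2)$. In particular, $\tau(R_j)\geq E(R_j)/2$ for large $j$. If we had $u\leq\frac12$ on $\Omega$, then \eqref{eq.height} would give
\[
E(R_j)^3\leq CR_jb(R_j)^2=o(E(R_j)^2).
\]
This is impossible, since $E(R_j)\geq E(R_0)>0$. We have proved \eqref{eq.supu}.

\subsection{Estimates of the eigenvalues}
The rest of the proof follows the scheme of \cite{HP17,BLRR}. We recall the classical identity of \cite[Lemma 2.1]{BLRR}: if $-\Delta v=1$ in an open set $D$ and $\mathbf A=-\nabla v^\perp$, then, for $g\in\mathscr C_0^\infty(D)$,
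\begin{equation}\label{eq.pauli}
Q_B(e^{Bv}g)-B\|e^{Bv}g\|^2=4\int_De^{2Bv}|\partial_{\bar z}g|^2.
\end{equation}
Take first $D=\Omega$ and $v=u$. Since $4\|\partial_{\bar z}g\|^2=\|\nabla g\|^2$, we get
\begin{equation}\label{eq.lower}
\lambda_1(B)-B\geq\lambda_1(0)e^{-2B\sup u},
\end{equation}
where $\lambda_1(0)>0$ by the Poincar\'e inequality in $t$. For the straight strip, this reads
\begin{equation}\label{eq.threshold}
\Lambda(B,1)-B\geq\frac{\pi^2}{4}e^{-B}.
\end{equation}

Let now $0<\varepsilon<m<\sup u$. For $R$ large enough, $v_R>m$ on some disc $\mathcal B\subset\Omega_R$ with center $z_0$. The set $\{v_R\geq\varepsilon\}$ is compact in $\Omega_R$, since $\Omega_R$ is bounded and simply connected. Choose $\eta\in\mathscr C_0^\infty(\Omega_R)$ equal to $1$ on this set. We apply \eqref{eq.pauli} with $D=\Omega_R$, $v=v_R$ and $g=\eta P$, where $P$ is a polynomial in $z$ of degree less than $n$. Then
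\[
4\int e^{2Bv_R}|\partial_{\bar z}g|^2\leq C_1e^{2B\varepsilon}\sup_{\Omega_R}|P|^2,\qquad\|e^{Bv_R}g\|^2\geq e^{2Bm}\|P\|^2_{L^2(\mathcal B)}.
\]
Expanding $P$ in the monomials $(z-z_0)^j$, which are orthogonal in $L^2(\mathcal B)$, we see that $\sup_{\Omega_R}|P|^2\leq C_2^n\|P\|^2_{L^2(\mathcal B)}$. The constants $C_1,C_2>1$ do not depend on $n$ or $B$. By gauge invariance and the min-max principle,
\begin{equation}\label{eq.upper}
\lambda_n(B)-B\leq C_1C_2^n\,e^{-2B(m-\varepsilon)}\qquad\text{for all }n\geq1\text{ and }B>0.
\end{equation}

Since $m-\varepsilon$ can be arbitrarily close to $\sup u$, the bounds \eqref{eq.lower} and \eqref{eq.upper} give the logarithmic asymptotics. Thanks to \eqref{eq.supu}, we can also fix $m$ and $\varepsilon$ so that $\beta=2(m-\varepsilon)-1>0$. Comparing \eqref{eq.upper} with \eqref{eq.threshold}, we find that $\lambda_n(B)<\Lambda(B,1)$ for all $n\leq\beta B/(2\ln C_2)$, as soon as $B$ is large enough. This completes the proof of Theorem~\ref{thm.strong}. \qed

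\end{document}
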